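\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the small-time central limit theorem for stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a one-page proof of the small-time central limit theorem of Friesen, Gerhold and Wiedermann for stochastic Volterra integral equations. It uses the Cauchy--Schwarz inequality, the It\^o isometry, one stopping time and Slutsky's lemma. The non-Gaussian remainder is bounded in terms of itself, so no prior moment estimate for the solution and no Gronwall or resolvent argument is needed. H\"older continuity of the coefficients, the power bounds on the kernel and the condition linking their exponents are not used. The same estimate yields the functional CLT and the finite-dimensional CLT for Markovian lifts.
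\end{abstract}

{\small\noindent\textbf{Keywords:} stochastic Volterra integral equation; central limit theorem; small-time asymptotics; Markovian lift.}

\section{Introduction}

In the rough Heston model \cite{ER19}, the variance solves an integral equation with a kernel proportional to $t^{H-1/2}$ and a square-root diffusion coefficient. It is an instance of the stochastic Volterra integral equation (SVIE)
\begin{equation}\label{eq:SVIE}
 X_t=g(t)+\int_0^t K(t-s)\,b(X_s)\dd s+\int_0^t K(t-s)\,\sigma(X_s)\dd B_s,\qquad t\in\R_+,
\end{equation}
whose small-time behaviour governs the prices of variance options with short maturities. The initial curve $g:\R_+\to\R$ is deterministic and continuous, and the main case is that of a constant $g$. A \emph{continuous weak solution} is a continuous adapted process $X$, on some filtered probability space with a Brownian motion $B$, for which \eqref{eq:SVIE} holds almost surely at each $t$. We fix a point $\overline x\in\R$ and assume the following throughout.

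\begin{assumption}\label{ass}
The functions $b,\sigma:\R\to\R$ are Borel measurable and of linear growth, and $\sigma$ is continuous at $\overline x$. The kernel $K$ belongs to $L^2_{\mathrm{loc}}(\R_+)$, and
\[
 k(h):=\Big(\int_0^hK(r)^2\dd r\Big)^{1/2}>0,\qquad h>0.
\]
\end{assumption}

Small-time central limit theorems (CLTs) for semimartingales can be found in \cite{GKPS15}. For SVIEs, the general result is due to Friesen, Gerhold and Wiedermann \cite[Theorem~2.2]{FGW24}.\footnote{All numbering and comparisons refer to the arXiv version of December 2024; the journal version was not available to us. In \cite{FGW25} the result is cited as Theorem~2.3.} Put $\lambda(n)=k(1/n)^{-2}$ and let $X^n$ be a solution with $g\equiv x_n$, where $x_n\to\overline x$ and $\sigma(\overline x)\ne0$. Their theorem says that the finite-dimensional distributions of $\sqrt{\lambda(n)}(X^n_{\cdot/n}-x_n)$ converge to those of $\sigma(\overline x)\int_0^\cdot\overline K(\cdot-s)\dd B_s$, provided that $\overline K\in L^2_{\mathrm{loc}}(\R_+)$ satisfies
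\begin{equation}\label{eq:cov}
 \lim_{n\to\infty}\lambda(n)\int_0^{s/n}K\Big(\frac{t-s}{n}+r\Big)K(r)\dd r=\int_0^s\overline K(t-s+r)\,\overline K(r)\dd r .
\end{equation}
They also require that $b$ and $\sigma$ be globally H\"older continuous, with exponents $\chi_b,\chi_\sigma\in(0,1]$, and that
\begin{equation}\label{eq:old}
 h^{\gamma_*}\lesssim k(h)\lesssim h^{\gamma}\ \text{ on }(0,1],\qquad
 0<\gamma\le\gamma_*<\min\big\{\gamma+\tfrac12,\ \gamma(1+\chi_\sigma)\big\}.
\end{equation}
These requirements imply Assumption~\ref{ass}. In \cite{FGW25}, the same authors extend the theorem to time-dependent initial curves and use it to disprove the time-homogeneous Markov property. A related CLT for integrated exponentials of Gaussian Volterra processes appears in \cite{JOPZ26}.

The proof in \cite{FGW24} has four stages. Finiteness of moments is adapted from \cite{ALP19}. An $L^p$-bound for $X_t-g(t)$ is then obtained from the Burkholder--Davis--Gundy (BDG) inequality and a Gronwall inequality that rests on resolvents of non-convolution kernels. This gives a second $L^p$-bound, for the non-Gaussian remainder. Finally, the remainder is cut off at an intermediate scale $t^q$, which exists by \eqref{eq:old}, and the distribution functions are estimated from above and below.

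We replace these stages by a single $L^2$-estimate, based on two observations. First, $X-g$ is a Gaussian process plus the remainder. The natural bound for the remainder therefore involves only the remainder itself, with a small factor, and nothing has to be known about the moments of $X$. Second, that bound contains the factor $k(h)$, which is exactly the normalizing scale. It cancels and never has to be compared with a power of $h$.

The individual devices are known. Freezing the coefficients is also the first step in \cite{FGW24}, and it is classical for diffusions, see e.g.\ \cite{FP10}. Localizing a Volterra equation by the indicator $\1_{\{t<\tau\}}$ is taken from the proof of \cite[Lemma~3.1]{ALP19}. Absorbing a term on a short interval is the usual contraction argument. Our contribution is to apply them directly to the remainder, at the scale $k(h)$. No result of the papers just cited is used.

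\subsubsection*{Notation}
We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, on whichever probability space carries it. The symbol $\lesssim$ hides a constant independent of $n$ and of the time variables.

\subsubsection*{Structure of the work}
Subsection~\ref{sec:CLT} contains the whole proof of the main theorem. The rest of Section~\ref{sec:SVIE} gives the functional CLT and examples, and Section~\ref{sec:lift} treats Markovian lifts. The appendix determines the times $s,t$ at which \eqref{eq:cov} has to hold.

\section{Small-time central limit theorems for SVIEs}\label{sec:SVIE}

\subsection{The CLT for the finite-dimensional distributions}\label{sec:CLT}

Let $0\le t\le h$ and $f\in L^2([0,t])$, and let $\alpha,\beta$ be progressively measurable. The Cauchy--Schwarz inequality for the Lebesgue integral and the It\^o isometry for the stochastic integral give
\begin{equation}\label{eq:basic}
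 \Big\|\int_0^tf(s)\,(\beta_s\dd s+\alpha_s\dd B_s)\Big\|_2
 \le 2\,\|f\|_{L^2([0,t])}\,\sup_{s\le h}\big\|\sqrt h\,|\beta_s|+|\alpha_s|\big\|_2 .
\end{equation}
Set $c=\sigma(\overline x)$. A solution of \eqref{eq:SVIE} splits as $X_t-g(t)=c\,G_t+Z_t$, where
\[
 G_t=\int_0^tK(t-s)\dd B_s,\qquad
 Z_t=\int_0^tK(t-s)\,\big(b(X_s)\dd s+(\sigma(X_s)-c)\dd B_s\big).
\]
The process $G$ is centered Gaussian with $\|G_t\|_2=k(t)$. We begin with the remainder $Z$.

\begin{proposition}\label{prop}
Let $X$ be a continuous weak solution of \eqref{eq:SVIE}, let $h>0$, and write $k=k(h)$. Suppose that $\varepsilon,L\ge0$ satisfy $4Lk\le1$ and
\begin{equation}\label{eq:affine}
 \sqrt h\,|b(y)|+|\sigma(y)-c|\le\varepsilon+L\,|y-g(s)|,\qquad y\in\R,\ s\in[0,h].
\end{equation}
Then $\|Z_t\|_2\le4k\,(\varepsilon+L|c|k)$ for all $t\in[0,h]$.
\end{proposition}

\begin{proof}
For $M>0$ put
\[
 \tau=\inf\{t\ge0:|X_t-g(t)|\ge M\},\qquad z=\sup_{t\le h}\big\|Z_t\1_{\{t<\tau\}}\big\|_2 .
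\]
Then $z\le M+|c|k<\infty$. For fixed $t$, inserting $\1_{\{s<\tau\}}$ into the integrands of $Z_t$ does not change $Z_t$ on $\{t<\tau\}$, by the local property of the It\^o integral. Apply \eqref{eq:basic} to these truncated integrands with $f=K(t-\cdot)$, and then \eqref{eq:affine} with $y=X_s$. This gives
\[
 z\le2k\Big(\varepsilon+L\sup_{s\le h}\big\|(c\,G_s+Z_s)\1_{\{s<\tau\}}\big\|_2\Big)
 \le2k\,(\varepsilon+L|c|k)+\frac z2 .
\]
Hence $z\le4k(\varepsilon+L|c|k)$. As $M\uparrow\infty$, continuity of the paths gives $\tau\uparrow\infty$, and the claim follows by monotone convergence.
\end{proof}

The main theorem follows at once. The setting of \cite[Theorem~2.2]{FGW24} is $g_n\equiv x_n\to\overline x$.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and fix $0<t_1<\dots<t_N$. For each $n$, let $X^n$ be a continuous weak solution of \eqref{eq:SVIE} with initial curve $g_n$, where $\sup_{s\le t_N/n}|g_n(s)-\overline x|\to0$. Suppose that $\overline K\in L^2_{\mathrm{loc}}(\R_+)$ satisfies \eqref{eq:cov} for $(s,t)=(t_i,t_j)$, $1\le i\le j\le N$. Then
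\begin{equation}\label{eq:CLT}
 \Big(\sqrt{\lambda(n)}\,\big(X^n_{t_j/n}-g_n(t_j/n)\big)\Big)_{j=1,\dots,N}
 \stackrel{d}{\longrightarrow}
 \Big(\sigma(\overline x)\int_0^{t_j}\overline K(t_j-s)\dd B_s\Big)_{j=1,\dots,N}.
\end{equation}
\end{theorem}

\begin{proof}
Write $X^n-g_n=c\,G^n+Z^n$ as above, and put $h_n=t_N/n$. Fix $\varepsilon>0$. There is a constant $L$ such that
\[
 |b(y)|\le L\,(1+|y-\overline x|),\qquad|\sigma(y)-c|\le\varepsilon+L\,|y-\overline x|,\qquad y\in\R.
\]
Indeed, the second bound holds near $\overline x$ by continuity, and everything else is linear growth. For large $n$ we have $h_n\le1$ and $L\sqrt{h_n}+2L\sup_{s\le h_n}|g_n(s)-\overline x|\le\varepsilon$, so \eqref{eq:affine} holds for $h_n$ and $g_n$ with the constants $2\varepsilon$ and $2L$. Since $k(h_n)\to0$, Proposition~\ref{prop} shows that $\sup_{t\le h_n}\|Z^n_t\|_2\le9\varepsilon\,k(h_n)$ for large $n$. Thus
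\begin{equation}\label{eq:small}
 \sup_{t\le h_n}\|Z^n_t\|_2=o\big(k(h_n)\big).
\end{equation}
By \eqref{eq:cov} with $s=t=t_N$, the sequence $\lambda(n)k(h_n)^2$ is bounded. Hence $\sqrt{\lambda(n)}\,\|Z^n_{t_j/n}\|_2\to0$ for every $j$.

The vector $(\sqrt{\lambda(n)}\,G^n_{t_j/n})_j$ is centered Gaussian. By the It\^o isometry, \eqref{eq:cov} says that its covariance matrix converges to that of the centered Gaussian vector $(\int_0^{t_j}\overline K(t_j-s)\dd B_s)_j$. It therefore converges in law to this vector, and Slutsky's lemma gives \eqref{eq:CLT}.
\end{proof}

In \cite{FGW24}, condition \eqref{eq:cov} is printed for $0\le s<t\le1$. The proof there applies it to all pairs $t_i\le t_j$, as we do, and the authors restate it for all $0<s\le t$ in the introduction of \cite{FGW25}. The appendix shows that the printed range has to be read in this way. It also shows that, for $\sigma(\overline x)\ne0$, our form of the condition is necessary for \eqref{eq:CLT}, so no case of the original theorem is lost.

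\subsection{The functional CLT}

As in \cite{FGW24}, convergence on path space follows from Kolmogorov's criterion \cite[Theorem~XIII.1.8]{RY99}: continuous processes $U^n$ with $U^n_0=0$ are tight in $C([0,T])$ if $\|U^n_t-U^n_s\|_p\lesssim|t-s|^\theta$ for some $p\ge2$ and $\theta>1/p$. This is the only place where higher moments enter.

\begin{corollary}\label{cor:fCLT}
Fix $T>0$, and let the hypotheses of Theorem~\ref{thm} hold, with the same $\overline K$, for all choices of times in $(0,T]$. Suppose that for some $\theta>0$ and all large $n$,
\begin{equation}\label{eq:incr}
 \lambda(n)\Big(k(u/n)^2+\int_0^{T/n}|K(r+u/n)-K(r)|^2\dd r\Big)\lesssim u^{2\theta},\qquad u\in(0,T].
\end{equation}
Then $U^n:=\sqrt{\lambda(n)}\,(X^n_{\cdot/n}-g_n(\cdot/n))$ converges in law in $C([0,T])$ to a continuous version of $\sigma(\overline x)\int_0^\cdot\overline K(\cdot-s)\dd B_s$.
\end{corollary}

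\begin{proof}
Only tightness remains to be shown. Fix $p>\max\{2,1/\theta\}$. By the BDG and Minkowski inequalities, there is $C_p\ge1$ such that $\|G_t\|_p\le C_pk(t)$ and such that \eqref{eq:basic} holds for $\|\cdot\|_p$ with the constant $2C_p$. The proof of Proposition~\ref{prop} therefore applies to $\|\cdot\|_p$, with $C_pk$ in place of $k$. We checked \eqref{eq:affine} in the proof of Theorem~\ref{thm}. Thus $X^n_s$, and with it $b(X^n_s)$ and $\sigma(X^n_s)$, is bounded in $L^p$, uniformly in $s\le T/n$ and in large $n$.

For $0\le s<t\le T$, apply the $L^p$-form of \eqref{eq:basic} on $[0,t/n]$ to $\beta=b(X^n)$, $\alpha=\sigma(X^n)$ and
\[
 f(r)=K(t/n-r)-K(s/n-r)\1_{\{r<s/n\}}.
\]
The squared norm of $f$ is at most the bracket in \eqref{eq:incr} with $u=t-s$. Hence $\|U^n_t-U^n_s\|_p\lesssim(t-s)^\theta$.
\end{proof}

The hypotheses of \cite[Corollary~2.3]{FGW24} give $\lambda(n)\lesssim n^{2\gamma_*}$ and bound the bracket in \eqref{eq:incr} by a multiple of $(u/n)^{2\gamma_*}$. That result is therefore contained in the case $\theta=\gamma_*$.

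\subsection{Examples of kernels}

Suppose that $K$ is positive and that $K(\cdot/n)/K(1/n)$ converges to $u\mapsto u^{H-1/2}$ in $L^2_{\mathrm{loc}}(\R_+)$, where $H>0$. A change of variables then gives \eqref{eq:cov} for all $0<s\le t$, with $\overline K(u)=\sqrt{2H}\,u^{H-1/2}$. If $K$ is also monotone, we can use $(v-w)^2\le|v^2-w^2|$ for $v,w\ge0$. The integral in \eqref{eq:incr} is then at most $k(u/n)^2$ for nonincreasing $K$, and at most $k((T+u)/n)^2-k(T/n)^2$ for nondecreasing $K$.

\begin{example}
For $K(t)=t^{H-1/2}$ we have $\lambda(n)k(u/n)^2=u^{2H}$. Hence \eqref{eq:incr} holds with $\theta=\min\{H,1/2\}$, and the functional CLT holds for every $H>0$. In \cite[Corollary~2.3]{FGW24} it is obtained for $H\le1/2$.
\end{example}

\begin{example}
The kernel $K(t)=t^{H-1/2}\log(1+1/t)$ with $0<H\le1/2$ is decreasing, and
\[
 K(ur)\le u^{H-1/2}\,(1+|\log_2u|)\,K(r),\qquad u>0,\ r\in(0,1].
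\]
Taking $r=1/n$ gives the required $L^2_{\mathrm{loc}}$-convergence by domination. Squaring and integrating over $r\le1/n$ gives $\lambda(n)k(u/n)^2\le u^{2H}(1+|\log_2u|)^2$. So Corollary~\ref{cor:fCLT} applies with any $\theta\in(0,H)$. The tightness argument of \cite{FGW24} does not cover this kernel. In the Gaussian case, monotonicity is used to obtain uniform increment bounds for such kernels in \cite{JOPZ26}.
\end{example}

\section{A small-time CLT for Markovian lifts}\label{sec:lift}

Since \eqref{eq:basic} holds for every $f$, the same argument handles integrals of $b(X)$ and $\sigma(X)$ against other kernels.

\begin{corollary}\label{cor:lift}
Let $X$ be a continuous weak solution of \eqref{eq:SVIE} with $g(0)=\overline x$, and fix $0<t_1\le\dots\le t_N$. Let $K_1,\dots,K_N\in L^2_{\mathrm{loc}}(\R_+)$ be such that $\lambda_j(n):=\|K_j\|_{L^2([0,1/n])}^{-2}$ is finite, and suppose that a symmetric matrix $\Sigma$ satisfies
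\[
 \sqrt{\lambda_i(n)\lambda_j(n)}\int_0^{t_i/n}K_j\Big(\frac{t_j-t_i}{n}+r\Big)K_i(r)\dd r\longrightarrow\Sigma_{ij},\qquad i\le j.
\]
Put $V^j_t=\int_0^tK_j(t-s)\,(b(X_s)\dd s+\sigma(X_s)\dd B_s)$. Then $(\sqrt{\lambda_j(n)}\,V^j_{t_j/n})_j$ converges in law to $\mathcal N(0,\sigma(\overline x)^2\Sigma)$.
\end{corollary}

\begin{proof}
Take $X^n=X$ and $g_n=g$ in the proof of Theorem~\ref{thm}. Estimate \eqref{eq:small} was derived without \eqref{eq:cov}, and it gives $\sup_{s\le h_n}\|X_s-g(s)\|_2\to0$. Insert this into \eqref{eq:affine}, which holds for large $n$ with the constants $2\varepsilon$ and $2L$. As $\varepsilon$ is arbitrary,
\[
 \sup_{s\le h_n}\big\|\sqrt{h_n}\,|b(X_s)|+|\sigma(X_s)-c|\big\|_2\longrightarrow0 .
\]
By \eqref{eq:basic} and the hypothesis for $i=j$,
\[
 \Big\|V^j_{t_j/n}-c\int_0^{t_j/n}K_j(t_j/n-s)\dd B_s\Big\|_2=o\big(\|K_j\|_{L^2([0,t_j/n])}\big)=o\big(\lambda_j(n)^{-1/2}\big).
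\]
The normalized Wiener integrals form a centered Gaussian vector whose covariance matrix tends to $\Sigma$. Slutsky's lemma finishes the proof.
\end{proof}

This contains the CLT for Markovian lifts, \cite[Theorem~4.2]{FGW24}, without its exponent condition. In the notation of that theorem, take $X=\Xi\mathcal X$, $g=\Xi S(\cdot)\xi_g$ and $K_j=\langle S(\cdot)\xi_K,y_j\rangle_\eta$. The curve $g$ is continuous because the semigroup $S$ is strongly continuous. Moreover, $\int_0^TK_j(r)^2\dd r\lesssim1+\int(1+x)^{\eta-1}\mu(\mathrm dx)$, which is finite since $\eta<1-\eta_*$. Bounded linear functionals commute with both integrals in the equation for $\mathcal X$. Hence $X$ solves \eqref{eq:SVIE}, and $V^j_t=\langle\mathcal X_t-S(t)\xi_g,y_j\rangle_\eta$.

\appendix
\section{The range of the covariance condition}

\begin{proposition}
In the setting of Theorem~\ref{thm}, drop the hypothesis \eqref{eq:cov} and suppose that $\sigma(\overline x)\ne0$. If \eqref{eq:CLT} holds for some $\overline K\in L^2_{\mathrm{loc}}(\R_+)$, then \eqref{eq:cov} holds for all pairs $(t_i,t_j)$ with $i\le j$.
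\end{proposition}

\begin{proof}
By \eqref{eq:small}, the variables $(X^n_{h_n}-g_n(h_n))/k(h_n)$ converge in law to $\mathcal N(0,c^2)$, which has no atom at zero. By \eqref{eq:CLT}, they remain tight after multiplication by $\sqrt{\lambda(n)}\,k(h_n)$, so this factor is bounded. Then \eqref{eq:small} shows that the centered Gaussian vectors $(c\sqrt{\lambda(n)}\,G^n_{t_j/n})_j$ also converge to the limit in \eqref{eq:CLT}. Convergence of their characteristic functions forces convergence of their covariances. Dividing by $c^2$ gives \eqref{eq:cov}.
\end{proof}

\begin{example}
Assuming \eqref{eq:cov} only for $0\le s<t\le1$ is not enough, even for $b=0$, $\sigma=1$ and $g=0$. First, this leaves $\overline K$ free on $(1,\infty)$. For $K=1$ it allows $\overline K=\1_{[0,1]}$, and then \eqref{eq:CLT} fails at time $2$.

Second, the diagonal $s=t$ cannot be omitted. Let $K(r)=r^2\sin(1/r)$. The solution $X_t=\int_0^tK'(t-s)B_s\dd s$ is continuous. The Riemann--Lebesgue lemma gives $k(h)^2\sim h^5/10$, so \eqref{eq:old} holds with $\gamma=\gamma_*=5/2$. For $u=t-s>0$ and $\phi_\pm(r)=r^{-1}\pm(r+u)^{-1}$, the expression under the limit in \eqref{eq:cov} equals
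\[
 \frac{\lambda(n)}{2n^5}\int_0^sr^2(r+u)^2\big(\cos(n\phi_-(r))-\cos(n\phi_+(r))\big)\dd r .
\]
Both phases have strictly negative derivatives. Substituting $v=\phi_\pm(r)$ and applying the Riemann--Lebesgue lemma again, we see that this tends to zero. Thus \eqref{eq:cov} holds for all $s<t$ with $\overline K=0$, whereas $\sqrt{\lambda(n)}\,X_{1/n}$ is standard normal for every $n$.
\end{example}

\end{document}
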